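# A Sharp Stability Threshold for the JMN-1 Naked Singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the Joshi-Malafarina-Narayan (JMN-1) naked singularity can be linearly stable, with its interior and the response of its matter included. The matter is an arbitrary elastic medium whose sound speeds are real, nonzero and at most the speed of light. Axial perturbations have positive energy for every compactness $M_0$ and every such medium. However, for $M_0\ge 2/3$, which is exactly the range with a photon sphere and a shadow, every such medium has an exponentially growing radial perturbation. At $M_0=0.7$ the growth rate is at least $0.109/M$. For each $M_0<2/3$ we construct a medium for which the energy is positive in all multipoles and both parities. The threshold $M_0=2/3$ is therefore sharp.

**Key words:** Stability, Naked singularities, Quasinormal modes, Relativistic elasticity.

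## I. Introduction

A homogeneous dust ball collapses to a black hole [1], and cosmic censorship asserts that horizons hide the singularities of generic collapse [2]. Joshi, Malafarina and Narayan showed that a cloud with purely tangential pressure can instead approach a static naked singularity [3]. This JMN-1 spacetime has one dimensionless parameter, the compactness $M_0$. For $M_0\ge2/3$ it has a photon sphere and casts the same shadow as a Schwarzschild black hole [4]. It passes the metric test of the Event Horizon Telescope [5] and evades the accretion argument that excludes many other naked singularities [6].

Whether such an object can persist is a question of stability. Pathrikar, Bambhaniya, Joshi and de Gouveia Dal Pino computed axial quasinormal modes (QNMs) of the exterior region and found them damped [7]. Shaikh [8] and Joshi, Varasani and Joshi [9] included the interior and found numerically that the axial modes they examined remain damped. Modes of a generalized JMN geometry were studied in [10]. These works treat test fields, or axial perturbations in which the matter has no dynamics of its own. The polar sector is left open in [7, 8].

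The background stresses do not fix the response of the matter, so we consider all causal elastic responses at once. Our main result is that **JMN-1 admits a linearly stable causal elastic source if and only if $M_0<2/3$.** Axial stability, the conclusion of [7–9], holds for every $M_0$, and we prove it for all multipoles. It does not extend to the polar sector in the range where JMN-1 mimics a black hole.

The closest precedent for the instability is the result of Brady, Louko and Poisson that a stable causal thin shell must lie outside the photon orbit of the black hole it surrounds [11]. Radial stability of regular elastic stars was studied in [12, 13]. For nonradial perturbations we use the canonical energy [14, 15], split into kinetic and potential parts as in [16]. We evaluate the potential part with Geroch's formula for the Hawking mass [17]. The second variation of that mass in vacuum was studied in [18].

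Section II introduces the matter model and the perturbations. Section III gives the boundary conditions, and Section IV derives the energy. Section V states and proves the results, and Section VI discusses them. We use the signature $(-,+,+,+)$ and geometric units.

## II. Perturbations in JMN-1 spacetime

### A. Background

The metric is
$$ds^2=-N^2dt^2+b^{-2}dr^2+r^2d\Omega^2 .$$
For $r>R_b$ we have $N^2=b^2=1-2M/r$, with $M=M_0R_b/2$. For $r<R_b$,
$$b^2=1-M_0=\frac1{1+2\kappa},\qquad N=b\Big(\frac r{R_b}\Big)^{\kappa},\qquad \kappa=\frac{M_0}{2(1-M_0)},$$
$$4\pi r^2\rho=\kappa b^2,\qquad p_r=0,\qquad p_\theta=\tfrac12\kappa\rho . \tag{1}$$
The value $M_0=2/3$ corresponds to $\kappa=1$ and $R_b=3M$.

We put $q=1+\kappa/2$ and $\chi=N/b$. **A prime denotes $r\partial_r$.** In the interior we define
$$\langle A\rangle=\frac1{R_b}\int_0^{R_b}\chi A\,dr,\qquad \mathcal DA=A'+(1+\kappa)A .$$
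Then $\langle\mathcal DA\rangle=A(R_b)$ whenever $r^{1+\kappa}A\to0$ at the centre.

### B. Matter

The energy of an element of an elastic medium depends only on its label and its strain [19]. The strain $E$ is half the change of the rest-frame metric in material coordinates. In the background orthonormal frame it splits into a radial part $e$, a tangential trace $\vartheta$, a tangential trace-free part $\mathring E$, and a mixed part $E_\perp=(E_{\hat r\hat A})$.

Let $J=1+\vartheta+O(E^2)$ be the factor by which the area of a material sphere is locally stretched. The most general spherically symmetric energy per unit background volume that produces the stresses (1) is
$$W=\rho\Big[1-\frac\kappa2(J-1)+\frac12\mathcal C\Big]+O(E^3), \tag{2}$$
$$\mathcal C=\alpha e^2+2\gamma e\vartheta+\zeta\vartheta^2+4\mu|E_\perp|^2+2\nu|\mathring E|^2 .$$
The five moduli are arbitrary smooth functions on $0<r\le R_b$. Elastic media whose radial pressure vanishes identically [20] have $\alpha=\gamma=0$.

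Consider a plane wave along the unit vector $(k_1,k_2,0)$, where the first axis is radial. The inertia of the medium is $\rho\,\mathsf I$, with $\mathsf I=\mathrm{diag}(1,q,q)$. By (2), the sound speeds solve $\det(\mathsf A-c_s^2\,\mathsf I)=0$, where
$$\mathsf A=\begin{pmatrix}\alpha k_1^2+(\mu-\frac\kappa2)k_2^2&(\gamma+\mu)k_1k_2&0\\(\gamma+\mu)k_1k_2&\mu k_1^2+(\zeta+\nu)k_2^2&0\\0&0&\mu k_1^2+\nu k_2^2\end{pmatrix}.$$
We call the medium **causal** if $0<c_s^2\le1$ for all directions and polarizations. The moduli are then bounded, and
$$0<\alpha\le1,\qquad \mu>\kappa/2,\qquad \nu>0,\qquad \zeta+\nu\le q. \tag{3}$$

For $\kappa<1$ and $0<\eta<1/3$ we shall use the medium
$$(\alpha,\zeta,\mu)=(1-\eta)\,(1,\;q,\;q/2),\qquad\gamma=0,\qquad\nu=\eta q/2. \tag{4}$$
It satisfies (3), together with $\alpha(\zeta+\nu)>\mu^2$ and $q-\mu>\mu$. Hence $\mathsf A$ and $\mathsf I-\mathsf A$ are positive definite, and all its sound speeds lie strictly between 0 and 1.

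### C. Perturbation variables

We use comoving coordinates. The whole perturbation is then the metric perturbation $h_{\mu\nu}$, and $E_{ij}=h_{ij}/2$ inside the body. Different multipoles and parities decouple.

Let $Y$ be a real spherical harmonic of unit mean square, and set
$$L=l(l+1),\qquad \lambda=L/b^2,\qquad \tau=(L-2)/L .$$
Let $Y_{AB}$ be the trace-free Hessian of $Y$ on the unit sphere, whose metric is $\Omega_{AB}$. A polar perturbation has
$$h_{rr}=\frac{2e}{b^2}Y,\qquad h_{rA}=\frac{rs}{L}\nabla_AY,\qquad h_{AB}=r^2\Big(\vartheta Y\Omega_{AB}+\frac{2\sigma}LY_{AB}\Big),$$
where $e$ and $\vartheta$ now denote amplitudes. The amplitude $\sigma$ is absent for $l\le1$, and $s$ is absent for $l=0$. The angular average of $\mathcal C$ is
$$\mathcal C=\alpha e^2+2\gamma e\vartheta+\zeta\vartheta^2+\mu s^2/\lambda+\nu\tau\sigma^2 .$$

### D. Radial perturbations

Let $R$ be the areal radius, $\ell$ the proper radial length and $D_t$ the proper time derivative. The Misner–Sharp equations [21] give
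$$D_tm=-4\pi R^2p_rD_tR,\qquad (\partial_\ell R)^2=1+(D_tR)^2-2m/R,$$
$$D_t^2R=\frac{(\partial_\ell R)^2}{\rho+p_r}\Big[\frac{2(p_\theta-p_r)}R-\frac{\partial p_r}{\partial R}\Big]-\frac m{R^2}-4\pi Rp_r .$$

Put $R=r(1+z)$. Since $p_r=0$ in the background, the first equation lets us take $\delta m=0$ on every material shell. The second then gives
$$e=z'+(1-\kappa)z,\qquad \vartheta=2z .$$
These relations satisfy the linearization of the constraint $\partial m/\partial R=4\pi R^2\rho$. From (2),
$$\delta p_r=-\rho\Pi,\qquad \Pi=\alpha e+2\gamma z,\qquad \delta(p_\theta/\rho)=(\kappa q-2\zeta)z-\gamma e .$$
The third equation becomes
$$\frac{r^2}{N^2b^2}\,\partial_t^2z=\Pi'+2\kappa\Pi-2\gamma e-(4\zeta-3\kappa-3\kappa^2)z. \tag{5}$$
The free surface requires $\Pi(R_b)=0$, and the exterior remains Schwarzschild. Equation (5) conserves $\mathcal I[\partial_tz]+\mathcal V[z]$, where
$$\mathcal I[z]=\Big\langle\frac{r^2z^2}{N^2b^2}\Big\rangle,\qquad \mathcal V[z]=\big\langle\alpha e^2+4\gamma ez+(4\zeta-3\kappa-3\kappa^2)z^2\big\rangle. \tag{6}$$

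## III. Boundary conditions

We call a solution of the linearized equations **admissible** if it satisfies three conditions.

1. It is smooth on each side of $r=R_b$ and has no surface layer there. In particular, the induced metric and the mean curvature of the boundary sphere are continuous.
2. At spatial infinity $h=O(r^{-1})$, with one more power of decay for each derivative.
3. At the singularity, the orthonormal components of $h$ and their derivatives with respect to $t$, $\ln r$ and the angles are $O(r^\delta)$ for some $\delta$ with $2\delta>|\kappa-1|-2$.

The third condition is the power-law form of the requirement of finite energy. For $\kappa<1$ it reads $\delta>-(1+\kappa)/2$, so it even allows mildly divergent perturbations.

The canonical energy $\mathcal E$ is the quadratic part of the ADM Hamiltonian. Equivalently, it is proportional to the symplectic product of $h$ and $\partial_th$, and it is conserved up to the flux of the symplectic current [14, 15].

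In comoving coordinates the matter Lagrangian contains no derivatives of the metric, so this current is purely gravitational. Its flux through a small sphere is $O(r^{1+\kappa+2\delta})+O(r^{2+2\delta})$, which tends to zero. The flux is continuous at $R_b$ and vanishes at spatial infinity. Hence $\mathcal E$ is constant on admissible solutions.

## IV. Energy method

Since the background is static, $\mathcal E=\mathcal K+\mathcal U$. The kinetic part is
$$\mathcal K=\int N\Big[\frac{K_{ij}K^{ij}-K^2}{16\pi}+\frac12j_iv^i\Big]dV .$$
Here $K_{ij}$ is the first-order extrinsic curvature, $v_i=h_{ti}/N$ is the velocity of the matter, and $j=\rho\,\mathsf Iv$. The potential part $\mathcal U$ is the second-order term of
$$\mathcal F=M_{\rm ADM}-\frac1{16\pi}\int N\big({}^{(3)}\!R-16\pi\rho\big)dV,$$
regarded as a functional of the spatial metric with $N$ fixed. The first variation of $\mathcal F$ vanishes. The data obey the linearized constraints
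$$D^i(K_{ij}-Kg_{ij})=-8\pi j_j,\qquad \delta\,{}^{(3)}\!R=16\pi\,\delta\rho .$$

In the estimates below we lower $\delta$, if necessary, so that $-(1+\kappa)/2<\delta<0$.

### A. Kinetic energy

For axial perturbations $K=0$, so $\mathcal K\ge0$. For polar perturbations we need only the case $\kappa<1$. A change of slicing by a function $T$ acts as
$$NK_{ij}\to NK_{ij}+D_{(i}\big(N^2D_{j)}T\big),\qquad v_i\to v_i-ND_iT .$$
One integration by parts and the momentum constraint show that $\mathcal K$ is unchanged.

We remove the tangential trace $K_\parallel$ by solving
$$2T'-\lambda T=-r^2K_\parallel/(Nb^2).$$
For $l\ge1$ we integrate inward from infinity. For $l=0$ only $T'$ matters. The gradient of $T$ is $O(r^{-1})$ at infinity and $O(r^{\delta-\kappa})$ at the centre, so no boundary terms arise. In the new slicing,
$$K_{ij}K^{ij}-K^2=2|K_\perp|^2+|\mathring K|^2 .$$
Thus $\mathcal K\ge0$. If $\mathcal K=0$, then $v=0$, and the momentum constraint forces the remaining component $K_{rr}$ to vanish as well.

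### B. Potential energy

**Gauge.** We move the matter by a displacement $\xi$ so that the spatial metric takes Geroch's form
$$\beta^{-2}dr^2+r^2\hat g_{AB}dx^Adx^B,\qquad\det\hat g=\det\Omega. \tag{7}$$
In the polar sector we write
$$\xi^r=rzY,\qquad \xi^A=\frac wL\nabla^AY,\qquad \beta=b(1+\phi Y),\qquad \delta\hat g_{AB}=\frac{2G}LY_{AB}.$$
Adding the Lie derivative along $\xi$ to the perturbation of (7) must reproduce $h$. This gives
$$\vartheta=2z-w,\quad s=w'+\lambda z,\quad\sigma=w+G,\quad e=z'+(1-b'/b)z-\phi. \tag{8}$$
For $l\ge1$ we solve $2z'+\lambda z=s+\vartheta'$ outward from the centre, and (8) then fixes $w$, $G$ and $\phi$. These functions are $O(r^\delta)$ at the centre and $O(r^{-1}\ln r)$ at infinity. For $l=0$ we take $z=\vartheta/2$ and $w=0$.

In the interior we put $\phi=\kappa F$ and $f=F-z$, so that
$$z'=e-z+\kappa F,\qquad w'=s-\lambda z. \tag{9}$$
The relative perturbation of the mean curvature of a comoving sphere is $(s+\vartheta')/2-e$, which is continuous. Since $b'/b$ jumps from $0$ to $\kappa$ at the surface, (8) gives
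$$\phi(R_b^+)=\kappa f(R_b). \tag{10}$$

**Constraint.** Let $\mathring A$ be the trace-free second fundamental form of the spheres in (7). Let $\nabla_\parallel$ and $\Delta_\parallel$ be their gradient and Laplacian, and $\hat R$ the scalar curvature of $\hat g$. Then
$${}^{(3)}\!R=r^{-2}\big[\hat R-2\partial_r(r\beta^2)\big]-|\mathring A|^2-2\beta\Delta_\parallel\beta^{-1}. \tag{11}$$
We have $\delta\hat R=(L-2)GY$, and in the interior the Eulerian density perturbation is $\rho(2z-e-q\vartheta)Y$. The linearized constraint is therefore
$$\partial_r(rb^2\phi)+\frac L2\phi-\frac{L-2}4G=4\pi r^2\rho\,(e+q\vartheta-2z). \tag{12}$$

**Expansion.** In $\mathcal F$ we replace $N$ by $\chi\beta$. The change of the multiplier is of first order and the constraint is violated only at second order, so $\mathcal U$ is unaffected.

We insert (11), use the Gauss–Bonnet theorem and integrate by parts. The boundary term at infinity is the limit of the Hawking mass, and it cancels $M_{\rm ADM}$. With $dV_0$ the background volume of a material element, we obtain
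$$\mathcal F=\int\frac{\chi'(1-\beta^2)}{8\pi}\,dr\,d\Omega+\int\chi\frac{|\mathring A|^2+2|\nabla_\parallel\ln\beta|^2}{16\pi}\,r^2dr\,d\Omega+\int_{\rm body}\chi\beta W\,dV_0. \tag{13}$$
If $h$ does not vanish near $r=0$, we first cut off the perturbation and the displacement in $r_1<r<2r_1$. The constraint is violated only there, and all resulting errors are $O(r_1^{1+\kappa+2\delta})$.

Because $\mathcal F$ is stationary, second-order parts of the configuration may be chosen freely. We take the material sphere with label $r$ to be the graph $r(1+zY)$, with $(1+wY)\,d\Omega$ as its material solid angle. The last integral in (13) is then $\int\chi\rho r^2dr\,d\Omega$ applied to the product of
$$1+\kappa(z+F)Y+\big[\tfrac12\kappa(\kappa-1)z^2+\kappa zF'+\kappa^2zF\big]Y^2$$
and
$$q(1+wY)-\frac\kappa2(1+zY)^2\Big(1+\frac{z^2|\nabla Y|^2}{2b^2}\Big)+\frac12\mathcal C .$$
Collecting the second-order terms of all three integrals, the interior contribution to $2\mathcal U/M$ is
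$$\Big\langle\mathcal C+\frac{\tau G'^2}{4\kappa}+\kappa\Big[(\lambda-\kappa)F^2-\Big(2+\kappa+\frac\lambda2\Big)z^2+2zF'+2qw(z+F)\Big]\Big\rangle. \tag{14}$$

**Surface term.** This expansion used the interior functions in the thin layer between $r=R_b$ and the displaced surface, across which $\beta$ is continuous. There are two cases.

- Where $zY>0$, the matter in the layer has weight $\chi=1$ instead of $1+\kappa(r-R_b)/R_b$. This corrects the last integral in (13).
- Where $zY<0$, the layer is empty, and $\beta^2$ exceeds its interior continuation by $8\pi\rho R_b[r-R_b(1+zY)]$. This corrects the first integral.

In both cases the correction per unit solid angle is $-\frac12\kappa\rho R_b^3z^2Y^2$. It adds $-\kappa z(R_b)^2=-\kappa\langle\mathcal D(z^2)\rangle$ to (14). By (9),
$$2zF'-\mathcal D(z^2)=\mathcal D(2zf)+2e(z-F)-2\kappa F^2+(\kappa-1)z^2 .$$
The polar potential energy is therefore
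$$\frac{2\mathcal U}M=\Big\langle\mathcal C+\frac{\tau G'^2}{4\kappa}+\kappa\mathcal G\Big\rangle+2\kappa\,zf\big|_{R_b}+\mathcal U_{\rm ext}, \tag{15}$$
where
$$\mathcal G=(\lambda-3\kappa)F^2-\Big(3+\frac\lambda2\Big)z^2+2e(z-F)+2qw(z+F),$$
$$\mathcal U_{\rm ext}=\frac1M\int_{R_b}^\infty\Big(L\phi^2+\frac\tau4b^2G'^2\Big)dr .$$

For $l=0$, Eq. (12) gives $f'=-(1+\kappa)f$, and admissibility forces $f=0$. Then (15) reduces to $\mathcal V$ in (6), which was derived independently.

### C. The exterior energy

For every $l\ge1$ we claim that
$$\mathcal U_{\rm ext}\ge\tfrac23\kappa f(R_b)^2, \tag{16}$$
with equality for $l=1$.

Put $\varrho=r-2M$, so that $\varrho=M/\kappa$ at the surface, and let a dot denote $\varrho\,\partial_\varrho$. With $u=\tau G/2$, the exterior constraint reads
$$\dot\phi=-\phi-\tfrac L2(\phi-u).$$
For $l=1$ this gives $\phi\propto\varrho^{-2}$, and equality in (16) follows from (10).

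For $l\ge2$ the integrand of $M\mathcal U_{\rm ext}$ is at least $L\phi^2+\dot u^2$, because $\tau\le1$ and $r\ge\varrho$. Set $H=\frac23\phi^2+\frac18(\phi+4u)^2$. The constraint gives
$$L\phi^2+\dot u^2+\partial_\varrho(\varrho H)=\Big(\dot u+\frac\phi2+2u\Big)^2+\frac{L-6}{24}\big(5\phi^2+7\phi u+12u^2\big)+\frac5{24}\phi^2-\frac14\phi u+u^2 .$$
The right side is nonnegative. Integrating and using (10) proves (16).

## V. Stability of the JMN-1 spacetime

We measure perturbations by
$$\|h\|^2=\int N\big(\rho|E|^2+|\mathring A|^2+|\nabla_\parallel\ln\beta|^2\big)dV .$$
The first term is the strain of the body, and the other two measure the nonspherical gravitational field in the gauge (7). The norm vanishes only if $h_{ij}$ is pure gauge. A *growing mode* is an admissible solution proportional to $e^{-i\omega t}$, with $\operatorname{Im}\omega>0$, that is not pure gauge.

### A. Axial perturbations

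**Theorem 1.** *For every $0<M_0<1$ and every causal medium, admissible axial perturbations have $\mathcal K\ge0$ and*
$$\mathcal U=\int N\Big[\frac{|\mathring A|^2}{16\pi}+\rho\big(2\mu|E_\perp|^2+\nu|\mathring E|^2\big)\Big]dV\ge0. \tag{17}$$
*There is no growing axial mode for any $l$.*

*Proof.* We reach the gauge (7) by a divergence-free tangential displacement that removes $h_{rA}$, integrated inward from infinity. Then $\beta=b$ and $J=1$, and (13) gives (17).

The energy of a growing mode is both conserved and exponentially small as $t\to-\infty$, so it is zero. Hence $\mathcal K=\mathcal U=0$. Since $\mu,\nu>0$, the mode is pure gauge. ∎

Formula (17) is also nonnegative for $\mu=\nu=0$, which is the axial matter response used in [8, 9].

### B. Instability for $M_0\ge2/3$

**Theorem 2.** *Let $2/3\le M_0<1$. For every causal medium there is a radial solution that vanishes near the singularity at each time and satisfies*
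$$\mathcal I[z(t)]\ge e^{2\Gamma t}\,\mathcal I[z(0)]>0\qquad(t\ge0)$$
*for some $\Gamma>0$. If $M_0>2/3$, this holds for every $\Gamma<\Gamma_*$, where*
$$M^2\Gamma_*^2=\frac{\kappa^2(\kappa^2-1)(3\kappa+4)}{(3\kappa-1)(1+2\kappa)^4}. \tag{18}$$
*If also $\inf\alpha>0$, there is a growing mode with $\operatorname{Im}\omega\ge\Gamma_*$.*

*Proof.* Take $z_0=(r/R_b)^{\kappa-1}$. This displacement has no radial strain, $e=0$, so $\alpha$ and $\gamma$ drop out of (6). By (3), $\zeta<q$, and hence
$$\mathcal V[z_0]<(4q-3\kappa-3\kappa^2)\langle z_0^2\rangle=-\frac{(\kappa-1)(3\kappa+4)}{3\kappa-1}\le0 .$$
Moreover,
$$\mathcal I[z_0]=\frac{R_b^2(1+2\kappa)^2}{1+\kappa},\qquad R_b=\frac{M(1+2\kappa)}{\kappa}.$$
Thus $-\mathcal V[z_0]/\mathcal I[z_0]>\Gamma_*^2$.

Cut $z_0$ off smoothly between $r_1$ and $2r_1$. The moduli are bounded, so $\mathcal V$ and $\mathcal I$ change by amounts that vanish as $r_1\to0$. A further change, arbitrarily small in the energy norm, makes the function compatible with the surface condition. Call the result $z_1$ and put $\Gamma^2=-\mathcal V[z_1]/\mathcal I[z_1]>0$.

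We solve (5) with $z=z_1$ and $\partial_tz=\Gamma z_1$ at $t=0$. This is a one-dimensional wave equation with subluminal or luminal characteristics. For $\kappa\ge1$ the tortoise distance $\int dr/(Nb)$ to the singularity is infinite. The solution therefore exists for all time and never reaches $r=0$, so no boundary condition there is used.

We now apply the convexity argument of [22]. The conserved energy of this solution is zero. Writing $I(t)=\mathcal I[z(t)]$, we get
$$\partial_t^2I=2\mathcal I[\partial_tz]-2\mathcal V[z]=4\mathcal I[\partial_tz]\ge(\partial_tI)^2/I ,$$
where the last step is the Cauchy–Schwarz inequality. So $\ln I$ is convex with initial slope $2\Gamma$, which proves the growth.

Finally, if $\inf\alpha>0$, then $\mathcal V[z]\ge\langle cz'^2-Cz^2\rangle$ for positive constants $c$ and $C$. For $\kappa>1$ the weight $r^2/(N^2b^2)$ in $\mathcal I$ diverges at the centre. Hence $\langle z^2\rangle$ is a relatively compact form, and the negative spectrum of (5) is discrete. By the Rayleigh principle its lowest eigenvalue satisfies $\omega^2\le-\Gamma_*^2$. ∎

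For $M_0>2/3$ the growth estimate also holds for media with identically vanishing radial pressure, provided $\zeta\le q$. In that case (5) is an ordinary differential equation on each shell.

Table I compares (18) with the damping rate of the fundamental $l=2$ axial QNM computed in [8].

**Table I.** Lower bound on the radial growth rate, and axial damping rate.

| $M_0$ | 0.68 | 0.70 | 0.75 | 0.80 |
|---|---|---|---|---|
| $M\Gamma_*$ | 0.071 | 0.109 | 0.163 | 0.196 |
| $-M\operatorname{Im}\omega$ [8] | 0.028 | 0.044 | 0.065 | – |

### C. Stability for $M_0<2/3$

**Theorem 3.** *Let $0<M_0<2/3$. For all sufficiently small $\eta>0$, the causal medium (4) has the following property. There is a constant $c>0$, independent of $l$, such that every admissible perturbation of either parity satisfies*
$$c\,\|h(t)\|^2\le\mathcal E(t)=\mathcal E(0)\qquad\text{for all }t .$$
*In particular, there is no growing mode.*

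*Proof.* The axial sector is covered by (17), and $\mathcal K\ge0$ by Section IV A. It remains to bound the polar potential energy.

We first set $\eta=0$. Denote the corresponding potential energy by $\mathcal U_*$ and the elastic form by
$$\mathcal C_*=e^2+q\vartheta^2+\frac{q}{2\lambda}s^2 .$$
We show that
$$\mathcal U_*\ge cM\big\langle\mathcal C_*+(1+\lambda)(z^2+F^2)+\tau G'^2\big\rangle, \tag{19}$$
with $c>0$ depending only on $\kappa$.

**The case $l=0$.** Here $F=z$, and
$$2\mathcal U_*/M=\langle e^2+(1-\kappa)(3\kappa+4)z^2\rangle .$$
This gives (19) because $\kappa<1$.

**The case $l=1$.** Here $\lambda=2+4\kappa$. Put $\psi=F+2z$. Equations (9) and (12) give
$$\psi'=3e+q\vartheta-2\psi,\qquad\vartheta'=2e-s+2\kappa\psi,\qquad z'=e+\kappa\psi-\tfrac\lambda2z .$$
By (16), the last two terms of (15) equal $\kappa\langle\mathcal D(2zf+\frac23f^2)\rangle$. Substitution gives
$$\mathcal G+\mathcal D\big(2zf+\tfrac23f^2\big)=-\frac\kappa3\psi^2-\frac{2q}3\vartheta\psi .$$
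With $y=\psi-\vartheta$, we complete squares:
$$\begin{aligned}\mathcal C_*-\frac{\kappa^2}3\psi^2-\frac{2\kappa q}3\vartheta\psi={}&\frac\kappa3\mathcal D(y^2)+\Big(e-\frac\kappa3y\Big)^2+\frac q{2\lambda}\Big(s-\frac{2\kappa\lambda}{3q}y\Big)^2\\&+\Big(1-\frac\kappa6-\frac{2\kappa^2}3\Big)\vartheta^2+\kappa\Big(1+\frac{5\kappa}9-\frac{2\kappa\lambda}{9q}\Big)y^2 .\end{aligned}$$
For $\kappa\le1$ we have $\lambda\le4q$, so the last two coefficients are at least $1/6$ and $2\kappa/3$. Thus $\mathcal U_*$ controls $\langle\mathcal C_*+\psi^2\rangle$.

It also controls $\langle z^2\rangle$, because
$$0\le\langle\mathcal D(z^2)\rangle=\big\langle2z(e+\kappa\psi)-(1+3\kappa)z^2\big\rangle .$$
This proves (19) for $l=1$.

**The case $l\ge2$.** Put
$$n=\sqrt{3L/2}\ge3,\qquad X=w+(n-1)z,\qquad P=\frac32z^2+\frac{X^2}{2n},$$
$$U=\tfrac12\partial_zP=\frac32z+\frac{n-1}{2n}X,\qquad V=\tfrac12\partial_wP=\frac X{2n}.$$
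By (16), the boundary terms are absorbed by $P$:
$$\kappa P(R_b)+2\kappa zf|_{R_b}+\mathcal U_{\rm ext}\ge\tfrac23\kappa\big(f+\tfrac32z\big)^2\big|_{R_b}\ge0 .$$
It therefore suffices to bound $\mathcal C_*+\kappa\mathcal G-\kappa\mathcal DP$ pointwise from below.

By (9),
$$\mathcal DP=2U(e-z+\kappa F)+2V(s-\lambda z)+(1+\kappa)P .$$
Put $\Lambda=qw-\kappa(2U-z)$. Completing squares in $e$, $s$ and $F$ gives
$$\begin{aligned}\mathcal C_*+\kappa\mathcal G-\kappa\mathcal DP={}&\big[e-\kappa(U-z+F)\big]^2+\frac q{2\lambda}\Big(s-\frac{2\kappa\lambda}qV\Big)^2\\&+\kappa(\lambda-4\kappa)\Big(F+\frac\Lambda{\lambda-4\kappa}\Big)^2+(1-\kappa)\vartheta^2+\kappa\mathcal R_\kappa ,\end{aligned} \tag{20}$$
where
$$\begin{aligned}\mathcal R_\kappa={}&\frac32\vartheta^2-\Big(3+\frac\lambda2\Big)z^2+2qzw+2Uz+2\lambda Vz-(1+\kappa)P\\&-\kappa(U-z)^2-\frac{2\kappa\lambda}qV^2-\frac{\Lambda^2}{\lambda-4\kappa}.\end{aligned}$$

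At fixed $L$, $z$ and $w$, the function $\mathcal R_\kappa$ is concave on $0\le\kappa\le1$. Indeed, $\lambda=L(1+2\kappa)$, $q$ and $\Lambda$ are affine in $\kappa$. The function $\kappa\lambda/q=L(8q-14+6/q)$ is convex. So is $\Lambda^2/(\lambda-4\kappa)$, being the square of an affine function divided by a positive affine one. We need only check the two endpoints. Write $x=1/n\le1/3$ and $Z=nz$, so that $X=(1+x)Z-\vartheta$.

*Endpoint $\kappa=0$.* Here $\lambda=2n^2/3$, and
$$\begin{aligned}\mathcal R_0={}&\big(\tfrac13+\tfrac76x+\tfrac32x^2-\tfrac32x^3-6x^4\big)Z^2\\&-\big(\tfrac23+2x-2x^2-6x^3\big)Z\vartheta+\big(\tfrac32-\tfrac12x-\tfrac32x^2\big)\vartheta^2 .\end{aligned}$$
Hence $\mathcal R_0\ge\frac13Z^2-\frac{10}9|Z\vartheta|+\frac76\vartheta^2$. This is positive definite, since $14/9>100/81$.

*Endpoint $\kappa=1$.* Here $\lambda=2n^2$, and
$$\begin{aligned}\mathcal R_1={}&\big(\tfrac12+\tfrac54x^2\big)Z^2-\big(1-\tfrac12x+\tfrac12x^2\big)ZX+\big(\tfrac7{12}-\tfrac12x-\tfrac14x^2\big)X^2\\&-\frac{x^2}{8(1-2x^2)}\big[(3+x)Z-(1+2x)X\big]^2 .\end{aligned}$$
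Using $8(1-2x^2)\ge6$, we find
$$2\mathcal R_1\ge d_0(Z-X)^2+d_1Z^2+d_2X^2,$$
where
$$\begin{aligned}d_0&=1-\tfrac12x-\tfrac12x^2-\tfrac73x^3-\tfrac23x^4,\\ d_1&=\tfrac12x+\tfrac13x^3+\tfrac13x^4,\\ d_2&=\tfrac16-\tfrac12x-\tfrac13x^2+x^3-\tfrac23x^4 .\end{aligned}$$
For $0<x\le1/3$,
$$d_0\ge\tfrac23,\qquad 0\le d_1\le\tfrac15,\qquad d_2\ge-\tfrac1{27},\qquad d_1+d_2\ge\tfrac7{54}.$$
The determinant of this form is $d_0(d_1+d_2)+d_1d_2\ge\frac7{81}-\frac1{135}>0$, and its trace lies between 0 and 3.

Consequently $\mathcal R_\kappa\ge c_0(Z^2+\vartheta^2)$ with an absolute constant $c_0>0$. Now $\lambda$ and $\lambda-4\kappa$ are comparable to $n^2$. Also $|U|$, $\sqrt\lambda\,|V|$ and $|\Lambda|$ are bounded by a constant times $|Z|+|\vartheta|$, uniformly in $l$. The three squares in (20) therefore control $\lambda F^2$, $s^2/\lambda$ and $e^2$. This proves (19).

**Conclusion.** The right side of (19) bounds $|\langle\mathcal G\rangle|$ and $z(R_b)^2=\langle\mathcal D(z^2)\rangle$. By (16),
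$$2\kappa|zf|_{R_b}\le\tfrac12\mathcal U_{\rm ext}+3\kappa z(R_b)^2 .$$
Equation (15) then shows that $\mathcal U_*$ also controls $\mathcal U_{\rm ext}$.

For the medium (4),
$$\mathcal U=\mathcal U_*-\tfrac12M\eta\langle\mathcal C_*\rangle+\tfrac14M\eta q\langle\tau\sigma^2\rangle .$$
If $\eta$ is small, (19) absorbs the negative term for all $l$ at once. The last term controls the remaining strain component $\sigma$. Hence $\mathcal U\ge c\|h\|^2$. Summing over multipoles and using conservation of $\mathcal E$ gives the bound. Growing modes are excluded as in Theorem 1. ∎

## VI. Discussions and conclusions

Theorems 2 and 3 show that JMN-1 can be supported stably by causal elastic matter exactly when it has no photon sphere. Theorem 1 explains why QNM calculations did not detect the instability: the axial sector is stable on both sides of the threshold, and the unstable radial motion emits no gravitational waves.

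The mechanism is that the shells can move together without compressing one another, so radial stiffness cannot help. Only the tangential stiffness $\zeta$ resists this motion. Causality makes it insufficient once $2m/r$ reaches $2/3$.

The instability is fast. For the value $M_0=0.7$ used in [7] and a mass of $4\times10^6M_\odot$, Eq. (18) gives an $e$-folding time of at most about three minutes. A static JMN-1 object made of causal elastic matter therefore cannot account for the persistent shadow of Sgr A*.

The argument does not depend on self-similarity. For any profile $m(r)$ with $p_r=0$, Eq. (5) holds with $\kappa=m/(r-2m)$ and with the coefficient $2\kappa$ of $\Pi$ replaced by $2+\kappa+(\chi\rho)'/(\chi\rho)$. The form $\mathcal V$ is unchanged apart from its weight, which becomes $\chi\rho r^2dr$, and $z=N/r$ still has $e=0$. The generalized JMN models of [23] are thus unstable whenever $2m/r>2/3$ throughout the body.

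Our results are linear and concern nondissipative matter. They do not identify the end state of the instability. Theorem 3 is an a priori energy bound for admissible solutions and gives no decay rate. It also depends on the medium. For example, an Einstein cluster has $\alpha=\gamma=0$ and $\zeta=\kappa-\kappa^2/4$, for which (6) reproduces the familiar radial instability at $M_0>1/3$. Whether collapse can produce a medium such as (4), and whether the stable configurations are nonlinearly stable, remain open.
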